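\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{examp}{Example}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\op}{\mathsf{E}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\con}{\smallfrown}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

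\begin{document}

\title{Optimal bounds for measurable events indexed by trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification}: 05D10, 05C05, 60G09.}
\thanks{\textit{Key words}: strong subtrees, level products, exchangeable arrays, Sidorenko exponents.}

\begin{abstract}
Consider events of probability at least $\ee$ indexed by the nodes of a homogeneous tree, and let
$0<\theta<\ee$. We prove that there is an infinite strong subtree on which, for every $n$, any $n$ of the
events have joint probability at least $\theta^n$. The exponent is optimal. Dodos, Kanellopoulos and Tyros
obtained an exponent which grows exponentially with $n$, and left open whether polynomial growth is possible.

More generally, for events indexed by the level product of finitely many homogeneous trees, we identify the
optimal exponent for every finite set of indices: it is the Sidorenko exponent of that set, viewed as a
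hypergraph. We also prove a finite version. It gives an elementary upper bound, in place of one of Ackermann
type, for the density Halpern--L\"{a}uchli numbers.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Overview}

Fix $0<\theta<\ee$. A standard application of Ramsey's Theorem shows that every sequence of events of
probability at least $\ee$ has a subsequence in which any $n$ events have joint probability at least
$\theta^n$. Independent events show that the exponent $n$ cannot be lowered.

P. Dodos, V. Kanellopoulos and K. Tyros \cite{DKT1} asked what remains of this when the events are indexed
by a \textit{homogeneous tree}, that is, by a copy of the tree of all finite words over $b\geq 2$ letters.
Subsequences are then replaced by \textit{strong subtrees} (see \S 2.1). Their main theorem provides an
infinite strong subtree $S$ such that the events indexed by any strong subtree of $S$ of height $k$ have joint
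probability at least $\theta^{p(b,k)}$, where
\[ p(b,k)=\frac{(2^b-1)^k-1}{2^b-2}. \]
For an arbitrary set of $n$ nodes this gives the exponent $p(b,2n-1)$. They reached the exponent $n$ for a
special class of sets, called free, and left open whether an exponent polynomial in $n$ suffices in general
\cite[\S 1.2.2]{DKT1}.

In \cite{DKT3} the same authors showed that there are positive lower bounds also for level products of $d$
homogeneous trees. These bounds are derived from the density Halpern--L\"{a}uchli numbers, whose estimates
in \cite{DKT2} are of Ackermann type in $d$, and the problem of finding reasonable ones is raised in
\cite[\S 1.2.1]{DKT3}. Events indexed by Carlson--Simpson trees are treated in \cite{DKT4}.

\subsection{The main results}

We determine the optimal exponents both for trees and for level products. Given events $A_t$ and a set $F$ of
indices, we write
\[ A_F=\bigcap_{t\in F}A_t. \]

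\subsubsection{The infinite case}

For a single tree, the estimate known for sequences holds without any loss.
\begin{thm} \label{t1}
Let $0<\theta<\ee\leq 1$, let $T$ be a homogeneous tree, and let $A_t$ $(t\in T)$ be events of probability
at least $\ee$ in a probability space $(\Omega,\Sigma,\mu)$. Then $T$ has a strong subtree $S$ of infinite
height such that
\begin{equation} \label{e1}
\mu(A_F)\geq \theta^{|F|}
\end{equation}
for every non-empty finite $F\subseteq S$.
\end{thm}
This contains Theorem 1, Corollary 2 and Theorem 3 of \cite{DKT1}.

\subsubsection{Level products}

From now on $\bT=(T_1,\dots,T_d)$ is a tuple of homogeneous trees with branching numbers $b_1,\dots,b_d$, and
\[ B=b_1\cdots b_d. \]
The \textit{level product} $\otimes\bT$ is the union of the sets
$\otimes\bT(n)=T_1(n)\times\dots\times T_d(n)$. For level products the estimate \eqref{e1} is false in general,
and the correct exponent depends on how the members of $F$ share coordinates.

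By a \textit{hypergraph} we mean a non-empty finite subset $H$ of a product $V_1\times\dots\times V_d$. A
\textit{kernel} is a function $W:X_1\times\dots\times X_d\to[0,1]$, where the $X_i$ are non-empty finite sets.
We denote its mean by $\ave W$, and we set
\[ \tau(H,W)=\ave\prod_{\bv\in H}W(x_{1,v_1},\dots,x_{d,v_d}), \]
where the $x_{i,v}$ are independent and $x_{i,v}$ is uniformly distributed on $X_i$. The \textit{Sidorenko
exponent} $s(H)$ is the least real $s\geq 1$ such that $\tau(H,W)\geq(\ave W)^s$ for every kernel $W$.
Inequalities of this kind go back to A. Sidorenko \cite{Si}; a non-partite version of $s(H)-|H|$ is studied by
J. Nie and S. Spiro in \cite{NS}.
\begin{thm} \label{t2}
Let $0<\theta<\ee\leq 1$, and let $A_\bt$ $(\bt\in\otimes\bT)$ be events of probability at least $\ee$ in a
probability space $(\Omega,\Sigma,\mu)$. Then $\bT$ has a vector strong subtree $\bS$ of infinite height such
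that
\begin{equation} \label{e2}
\mu(A_F)\geq \theta^{s(F)}
\end{equation}
for every non-empty finite $F\subseteq\otimes\bS$.
\end{thm}
We show in Appendix A that there is no hypergraph for which the exponent in \eqref{e2} can be lowered.
Elementary estimates for $s(F)$ give the following explicit answer to the problem in \cite{DKT3}.
\begin{cor} \label{c3}
The vector strong subtree $\bS$ in Theorem \ref{t2} has the following properties.
\begin{enumerate}
\item[(i)] For every finite vector strong subtree $\bR$ of $\bS$ we have
$\mu(A_{\otimes\bR})\geq\theta^{|\otimes\bR|}$.
\item[(ii)] For every $F\subseteq\otimes\bS$ with $n\geq 1$ elements we have $\mu(A_F)\geq\theta^{2n^{d-1}}$.
\end{enumerate}
\end{cor}

\subsubsection{The finite case}

The optimal exponent in Corollary \ref{c3}(i) can be attained within an explicit number of levels. For this it
is enough to control the average probability on each level.
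\begin{thm} \label{t4}
Let $0<\theta<\ee\leq 1$, let $k\geq 1$ be an integer, and let $L\subseteq\nn$ be finite with
\begin{equation} \label{e3}
|L|\geq\Big(\frac{2}{\ee-\theta}\Big)^{2^{d+4}kB^k/(\ee-\theta)}.
\end{equation}
Suppose that for every $l\in L$ we are given events $A_\bt$ $(\bt\in\otimes\bT(l))$ in a probability space
$(\Omega,\Sigma,\mu)$ whose probabilities have average at least $\ee$. Then $\bT$ has a vector strong subtree
$\bR$ of height $k$, with level set contained in $L$, such that
\[ \mu(A_{\otimes\bR})\geq\theta^{|\otimes\bR|}. \]
\end{thm}
For $d=1$ this replaces the exponent $p(b,k)$ in \cite[Theorem 4]{DKT1} by $(b^k-1)/(b-1)$.

Following \cite{DKT2}, let $\mathrm{UDHL}(b_1,\dots,b_d|k,\ee)$ be the least $N$ such that every subset of
$\otimes\bT$ which has density at least $\ee$ in $N$ different levels contains the level product of a vector
strong subtree of height $k$. Taking $\Omega$ to be a singleton and $\theta=\ee/2$ in Theorem \ref{t4}, we get
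the following.
\begin{cor} \label{c5}
We have $\mathrm{UDHL}(b_1,\dots,b_d|k,\ee)\leq\big\lceil(4/\ee)^{2^{d+5}kB^k/\ee}\big\rceil$.
\end{cor}
The interest of Corollary \ref{c5} lies in the case $d\geq 2$, since for $d=1$ J. Pach, J. Solymosi and
G. Tardos \cite{PST} proved a bound which is linear in $k$. We do not claim that \eqref{e3} is optimal. For the
related density Hales--Jewett Theorem, primitive recursive bounds were recently announced by S. Shelah \cite{Sh}.

\subsection{Outline of the proofs}

The main step towards Theorem \ref{t2} is to bound from below the joint probabilities within one level. The
bounds take the following form.
\begin{defn} \label{d6}
A \emph{Sidorenko system} on $\Omega$ consists of measurable functions $g:\Omega\to[0,1]$ and
$g_H:\Omega\to[0,1]$, the latter depending only on the isomorphism class of the hypergraph $H$, such that
\begin{equation} \label{e4}
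g_{H_1}\cdots g_{H_r}\geq g^{s(H_1\cup\dots\cup H_r)}
\end{equation}
pointwise, whenever $r\geq 1$ and $H_1,\dots,H_r$ are pairwise vertex-disjoint.
\end{defn}
\begin{prop} \label{p7}
In the setting of Theorem \ref{t2}, assume that $\Omega$ is a Cantor space with its Borel $\sigma$-algebra and
that every $A_\bt$ is clopen. Then there are a vector strong subtree $\bR$ of $\bT$ of infinite height and a
Sidorenko system with $\int g\,d\mu>\theta$ such that for every $C\in\Sigma$,
\begin{equation} \label{e5}
\liminf_{j\to\infty}\ \min_{\varnothing\neq H\subseteq\otimes\bR(j)}
\Big(\mu(C\cap A_H)-\int_C g_H\,d\mu\Big)\geq 0.
\end{equation}
\end{prop}
To prove it we sample the events along random branches and pass to a limit. The Aldous--Hoover Theorem describes
this limit by one measurable function of the branches and of some auxiliary random variables. We then find a
subtree on which the dependence on the branches is so weak that it can be removed, by taking an infimum, at a
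small cost in the mean. This cost is paid once and serves all hypergraphs. Theorem \ref{t2} follows by making the
levels sparse.

The idea of comparing a sparse subsequence with an exchangeable limit comes from D. Aldous' subsequence principle
\cite{Al1}. Representations of random arrays were applied to Ramsey problems for events by D. H. Fremlin and
M. Talagrand \cite{FT}, and taking limits of samples is standard in the theory of hypergraph limits \cite{Au}.

The proof of Theorem \ref{t4} is independent of the above and uses no Ramsey theorem. We show that, between
levels where a certain energy is almost constant, a level of a random strong subtree behaves like an independent
sample. The energy is a sum of localized densities of complete hypergraphs. Telescoping such quantities across
scales is a technique which V. Kova\v{c} \cite{Ko} developed for entangled dyadic paraproducts; see \cite{St} for
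hypergraphs.

\subsection{Organization of the paper}

Notation and the results we quote are collected in \S 2. Proposition \ref{p7} is proved in \S 3, and Theorems
\ref{t1} and \ref{t2} and Corollary \ref{c3} in \S 4. The finite case occupies \S 5. Appendix A deals with
optimality and Appendix B with the estimates for Sidorenko exponents.


\section{Background material}

We write $\nn=\{0,1,\dots\}$, $[n]=\{1,\dots,n\}$ and $a_+=\max\{a,0\}$. The symbol $\ave$ denotes expectations
and averages, and $A_\varnothing=\Omega$. For a family $x=(x_{i,v})$ and a tuple $\bv=(v_1,\dots,v_d)$ we put
$x[\bv]=(x_{1,v_1},\dots,x_{d,v_d})$.

\subsection{Trees and strong subtrees}

We identify a homogeneous tree $T$ with branching number $b$ with the set of finite words over
$\{0,\dots,b-1\}$. Its \textit{level} $T(n)$ consists of the words of length $n$. We write $t|n$ for the initial
segment of $t$ of length $n$, and $t^\con p$ for $t$ followed by the letter $p$. Every word counts as an extension
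of itself. The space $\partial T$ of infinite words carries the uniform product measure, and
$[t]\subseteq\partial T$ is the set of infinite extensions of $t$. For tuples these notions are understood
coordinatewise. Thus $\partial\bT=\prod_i\partial T_i$ and $[\bt]=\prod_i[t_i]$.

A \textit{strong subtree} of $T$ of height $k\leq\infty$, with \textit{level set} $\{l_0<l_1<\cdots\}$, is a set
$S=\bigcup_{j<k}S(j)$ such that $S(j)\subseteq T(l_j)$, the set $S(0)$ is a singleton, and $S(j+1)$ consists of
exactly one extension of $t^\con p$ for each $t\in S(j)$ and each letter $p$. A \textit{vector strong subtree} of
$\bT$ is a tuple of strong subtrees of $T_1,\dots,T_d$ with a common level set. One of infinite height is
isomorphic to $\bT$, and its own vector strong subtrees are vector strong subtrees of $\bT$. Note that
$|\otimes\bT(j)|=B^j$.

We need the Halpern--L\"{a}uchli Theorem \cite{HL} in the following form (see \cite[\S 3.1]{To}).
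\begin{thm} \label{hl}
If the level product of a finite tuple of homogeneous trees is finitely colored, then some vector strong subtree
of infinite height has monochromatic level product.
\end{thm}

\subsection{Hypergraphs}

Let $V_i(H)$ be the projection of a hypergraph $H$ to the $i$-th coordinate. Two hypergraphs $H,H'$ are
\textit{isomorphic} if there are bijections $V_i(H)\to V_i(H')$ carrying $H$ onto $H'$. They are
\textit{vertex-disjoint} if $V_i(H)\cap V_i(H')=\varnothing$ for all $i$, and in that case
$\tau(H\cup H',W)=\tau(H,W)\tau(H',W)$. Subsets of different levels of $\otimes\bT$ are vertex-disjoint. The next
fact is proved in Appendix B.
\begin{fact} \label{fs}
The number $s(H)$ is well defined, and the following hold.
\begin{enumerate}
\item[(a)] If $H\subseteq H'$, then $|H|\leq s(H)\leq s(H')$.
\item[(b)] If $H$ and $H'$ are vertex-disjoint, then $s(H\cup H')\leq s(H)+s(H')$.
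\item[(c)] If $H=V_1(H)\times\dots\times V_d(H)$, in particular if $d=1$, then $s(H)=|H|$.
\item[(d)] We have $s(H)\leq 2|H|^{d-1}$.
\end{enumerate}
\end{fact}

\subsection{Probabilistic preliminaries}

Let $V_1,\dots,V_d$ be countably infinite sets. A random array indexed by $V_1\times\dots\times V_d$ is
\textit{separately exchangeable} if its law does not change when each $V_i$ is permuted, the $d$ permutations
being arbitrary.

A \textit{uniform array} $\xi$ is a family of independent uniform random variables on $[0,1]$, one for each pair
$(I,w)$ with $I\subseteq[d]$ and $w\in\prod_{i\in I}V_i$. The variable with $I=\varnothing$ is denoted by
$\xi_\varnothing$, and those with $I=\{i\}$ by $\xi_{i,v}$. For $\bv\in V_1\times\dots\times V_d$, let
$\xi\langle\bv\rangle$ be the list of the $2^d$ variables indexed by the restrictions of $\bv$. It takes values in
the cube $\mathbb{I}=[0,1]^{2^d}$, which we equip with Lebesgue measure. The following is due to D. Aldous
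\cite{Al2} and D. Hoover \cite{Ho}; see \cite[Chapter 7]{Ka}.
\begin{thm} \label{ah}
Every separately exchangeable array with values in a Polish space has the same law as
$\big(f(\xi\langle\bv\rangle)\big)_\bv$ for some Borel function $f$ on $\mathbb{I}$.
\end{thm}
We also use the standard \textit{transfer lemma}: for random elements $\zeta,\zeta'$ of Polish spaces there is a
Borel map $h$ such that $(\zeta,\zeta')$ has the law of $(\zeta,h(\zeta,\vartheta))$, where $\vartheta$ is uniform
on $[0,1]$ and independent of $\zeta$.
\begin{lem} \label{lex}
Let $(U_\bv)$ be a separately exchangeable array with values in $[0,1]$, whose entries have mean $p$. If
$H_1,\dots,H_r$ are pairwise vertex-disjoint hypergraphs with union $H$, then
\[ \prod_{j=1}^r\ave\prod_{\bv\in H_j}U_\bv\geq p^{s(H)}. \]
\end{lem}
\begin{proof}
Let $W_N$ be the random kernel obtained by restricting the array to a product of $N$-element sets, and let $p_N$
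be its mean. Then $\ave p_N=p$. Since $s(H)\geq r$, the inequalities of H\"{o}lder and Jensen give
\[ \prod_{j=1}^r\ave\,\tau(H_j,W_N)\geq\big(\ave\,\tau(H,W_N)^{1/r}\big)^r
\geq\big(\ave\,p_N^{s(H)/r}\big)^r\geq p^{s(H)}. \]
A random map from a fixed finite set to an $N$-element set is injective with probability tending to $1$. So, by
exchangeability, $\ave\,\tau(H_j,W_N)\to\ave\prod_{\bv\in H_j}U_\bv$ as $N\to\infty$.
\end{proof}


\section{Proof of Proposition \ref{p7}}

In \S 3.1 we make the joint probabilities on a level nearly independent of the choice of extensions, so that they
can be estimated by averaging. The averages are represented in \S 3.2. We select the subtree in \S 3.3 and the
Sidorenko system in \S 3.4. Throughout, $C_0,C_1,\dots$ is an enumeration of the clopen subsets of $\Omega$.

\subsection{Stabilization}

Let $a\leq n$, and let $\phi_i:T_i(a)\to T_i(n)$ $(i\in[d])$ be maps which send each node to one of its
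extensions. For $H\subseteq\otimes\bT(a)$ we call
\[ \phi(H)=\big\{(\phi_1(t_1),\dots,\phi_d(t_d)):\bt\in H\big\} \]
a \textit{lift} of $H$.
\begin{lem} \label{lstab}
After replacing $\bT$ by a vector strong subtree of infinite height, we may assume that
\begin{equation} \label{e6}
|\mu(C_q\cap A_{H'})-\mu(C_q\cap A_{H''})|\leq 2^{-a}
\end{equation}
whenever $q\leq a$ and $H',H''$ are lifts of the same subset of $\otimes\bT(a)$.
\end{lem}
\begin{proof}
Put $\bT^0=\bT$ and suppose that $\bT^a$ has been defined. For each $i\in[d]$ and each $t\in T_i^a(a)$ consider
the tree of extensions of $t$ in $T_i^a$. The elements of the level product of these trees are exactly the tuples
$\phi$ which define lifts from level $a$ of $\bT^a$. Color $\phi$ by the list of integers
\[ \lfloor 2^a\mu(C_q\cap A_{\phi(H)})\rfloor\qquad(q\leq a,\ H\subseteq\otimes\bT^a(a)) \]
and apply Theorem \ref{hl}. The resulting subtrees, together with the levels of $\bT^a$ below $a$, form a vector
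strong subtree $\bT^{a+1}$ of $\bT^a$. It satisfies \eqref{e6} for this value of $a$.

Later steps do not change the levels $0,\dots,a$ of $\bT^{a+1}$, and they create no new lifts from level $a$. So
the vector strong subtree whose $a$-th level is that of $\bT^{a+1}$, for every $a$, is as required.
\end{proof}
For the rest of this section we assume \eqref{e6}.

\subsection{Sampling along random branches}

Our arrays will be indexed by the full Cartesian product $T_1\times\dots\times T_d$. Here $V_i=T_i$ serves only
as a countable set of labels. Let $x=(x_{i,v})_{i\in[d],v\in T_i}$ consist of independent random branches, with
$x_{i,v}$ uniform on $\partial T_i$. Let $\omega$ have law $\mu$, let $\xi$ be a uniform array, and suppose that
$\omega$, $x$ and $\xi$ are independent. Define
\[ Y^n_\bv=\mathbf{1}_{A_{x[\bv]|n}}(\omega). \]
\begin{lem} \label{lrep}
There are Borel maps $\pi:[0,1]\to\Omega$ and $W:\partial\bT\times\mathbb{I}\to\{0,1\}$ such that, as $n\to\infty$
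along a subsequence, $(\omega,x,Y^n)$ converges in distribution to
\[ \Big(\pi(\xi_\varnothing),\,x,\,\big(W(x[\bv],\xi\langle\bv\rangle)\big)_\bv\Big). \]
\end{lem}
\begin{proof}
The triples take values in a compact metrizable space. Hence a subsequence converges in distribution to some
$(\omega',x',Y')$, and $(\omega',x')$ has the law of $(\omega,x)$. The arrays $(\omega,x[\bv],Y^n_\bv)_\bv$ are
separately exchangeable, and so is their limit. By Theorem \ref{ah} we may suppose that
\[ (\omega',x'[\bv],Y'_\bv)=f(\xi'\langle\bv\rangle) \]
almost surely for all $\bv$, where $\xi'$ is a uniform array.

If two random elements are almost surely equal and conditionally independent over a $\sigma$-algebra, then they
are almost surely measurable with respect to it. Comparing two indices which differ in all coordinates, we thus
get $\omega'=\pi(\xi'_\varnothing)$ for a Borel map $\pi$. Comparing two indices which agree exactly in the $i$-th
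coordinate, we get $x'_{i,v}=\pi_i(\xi'_\varnothing,\xi'_{i,v})$ for a Borel map $\pi_i$ (for $d=1$ this is
immediate). So, given $\xi'_\varnothing$, the branches $x'_{i,v}$ $(v\in T_i)$ are independent and identically
distributed. Unconditionally they are independent and uniform. By the strong law of large numbers their conditional
law is almost surely uniform, which means that $x'_{i,v}$ is independent of $\xi'_\varnothing$.

The transfer lemma now gives Borel maps $h_i$ such that $(\xi'_\varnothing,x'_{i,v},\xi'_{i,v})$ has the law of
$\big(\xi_\varnothing,x_{i,v},h_i(\xi_\varnothing,x_{i,v},\xi_{i,v})\big)$. Let $\xi''$ be obtained from $\xi$ by
replacing each $\xi_{i,v}$ with $h_i(\xi_\varnothing,x_{i,v},\xi_{i,v})$. Then $(x,\xi'')$ has the law of
$(x',\xi')$. Indeed, in both families, once the variable indexed by $\varnothing$ is given, the pairs indexed by
$(i,v)$ and the variables with $|I|\geq 2$ are independent, and their conditional laws agree. Finally, the last
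coordinate of $f(\xi''\langle\bv\rangle)$ is a Borel function of $(x[\bv],\xi\langle\bv\rangle)$ which does not
depend on $\bv$. We take this function as $W$.
\end{proof}
For $\bt\in\otimes\bT$ define $W_\bt\in L^1(\mathbb{I})$ and the \textit{oscillation} at $\bt$ by
\[ W_\bt=\ave_{\bx\in[\bt]}W(\bx,\cdot),\qquad \osc(\bt)=\ave_{\bx\in[\bt]}\|W(\bx,\cdot)-W_\bt\|_1. \]
For every $n$, the expectation of $Y^n_\bv$ given that $x[\bv]\in[\bt]$ is at least $\ee$. As $[\bt]$ is clopen,
Lemma \ref{lrep} yields
\begin{equation} \label{e7}
\int_{\mathbb{I}}W_\bt\geq\ee.
\end{equation}
Also, the martingale convergence theorem in $L^1(\partial\bT\times\mathbb{I})$ gives
\begin{equation} \label{e8}
\lim_{n\to\infty}\ave_{\bt\in\otimes\bT(n)}\osc(\bt)=0.
\end{equation}

\subsection{Selecting the subtree}

Fix $\eta>0$ with $2(1+3B)\eta<\ee-\theta$, and put $\eta_j=2^{-j}\eta$. We will select integers $a_0<a_1<\cdots$
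and maps $c_i,z_i:T_i\to T_i$. Write $\bc(\bu)=(c_1(u_1),\dots,c_d(u_d))$, define $\bz(\bu)$ likewise, and let
$\bu^-$ be the result of deleting the last letter of each coordinate of $\bu$. We require the following for every
$j\in\nn$.
\begin{enumerate}
\item[(C1)] If $u\in T_i(j)$, then $c_i(u)\in T_i(a_j)$, the node $z_i(u)\in T_i(a_{j+1}-1)$ extends $c_i(u)$, and
$c_i(u^\con p)=z_i(u)^\con p$ for every letter $p$.
\item[(C2)] $\sum_{\bu\in\otimes\bT(j)}\osc(\bc(\bu))\leq\eta_j$.
\item[(C3)] $\sum_{\bu\in\otimes\bT(j+1)}\|W_{\bc(\bu)}-W_{\bc(\bu^-)}\|_1\leq 3B\eta_j$.
\end{enumerate}
By \eqref{e8} we can choose $a_0$ and the value of $\bc$ at the root so that (C2) holds for $j=0$. Call this value
$\bc_0$.

Suppose that $\bc$ has been defined on level $j$ and satisfies (C2). Take $a_{j+1}>a_j$. For $i\in[d]$ and
$u\in T_i(j)$ choose the nodes $z_i(u)$ independently, each uniformly among the extensions of $c_i(u)$ of length
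$a_{j+1}-1$, and define $\bc$ on level $j+1$ by (C1). If $\bu\in\otimes\bT(j)$ and $\bu'$ is chosen uniformly among
its $B$ extensions in level $j+1$, then $\bc(\bu')$ is uniform among the extensions of $\bc(\bu)$ in level
$a_{j+1}$. Hence, by the convexity of the norm, the sum in (C3) has expectation at most
$B\sum_{\bu\in\otimes\bT(j)}\osc(\bc(\bu))\leq B\eta_j$. Similarly, the sum in (C2) for $j+1$ has expectation at
most
\[ B^{a_j+1}\,\ave_{\bt\in\otimes\bT(a_{j+1})}\osc(\bt), \]
and by \eqref{e8} this is at most $\eta_{j+1}/3$ if $a_{j+1}$ is large enough. By Markov's inequality each of the
two conditions fails with probability at most $1/3$. So some choice satisfies both, and the selection can continue.

Put $R_i=z_i(T_i)$. By (C1), $\bR=(R_1,\dots,R_d)$ is a vector strong subtree of $\bT$ of infinite height, and
$z_i$ maps $T_i(j)$ bijectively onto $R_i(j)$.

\subsection{The Sidorenko system}

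For $i\in[d]$ and $u,v\in T_i$ let $y^u_{i,v}$ be a uniform random element of $[c_i(u)]$. We take these branches
independent of each other and of $\xi$. For $\bv\in T_1\times\dots\times T_d$ and $\bu\in\otimes\bT$ set
\[ U^\bu_\bv=W\big(y^{u_1}_{1,v_1},\dots,y^{u_d}_{d,v_d},\xi\langle\bv\rangle\big),\qquad
U_\bv=\inf_{\bu\in\otimes\bT}U^\bu_\bv. \]
Evaluate all the functions $W_\bt$ at $\xi\langle\bv\rangle$. The triangle inequality, applied along the path from
the root to each index, gives
\[ U_\bv\geq W_{\bc_0}-\sum_{j\geq 0}\sum_{\bu\in\otimes\bT(j)}|U^\bu_\bv-W_{\bc(\bu)}|
-\sum_{j\geq 0}\sum_{\bu\in\otimes\bT(j+1)}|W_{\bc(\bu)}-W_{\bc(\bu^-)}|. \]
Since $\ave|U^\bu_\bv-W_{\bc(\bu)}|=\osc(\bc(\bu))$, it follows from \eqref{e7}, (C2) and (C3) that
\begin{equation} \label{e9}
\ave U_\bv\geq\ee-2(1+3B)\eta>\theta.
\end{equation}

The map $\pi$ sends Lebesgue measure to $\mu$. Let $(\nu_\omega)_{\omega\in\Omega}$ be a disintegration of Lebesgue
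measure over $\pi$. Let $\ave^\omega$ denote expectation when the law of $\xi_\varnothing$ is changed to
$\nu_\omega$ and all other variables are left as they are. Under each of these laws the array $(U_\bv)$ is
separately exchangeable. So, by Lemma \ref{lex}, the functions
\[ g(\omega)=\ave^\omega U_\bv,\qquad g_H(\omega)=\ave^\omega\prod_{\bv\in H}U_\bv \]
form a Sidorenko system. By \eqref{e9} we have $\int g\,d\mu>\theta$.

It remains to prove \eqref{e5}. Let $q\leq j$, and note that $j\leq a_j$. Every non-empty subset of $\otimes\bR(j)$
has the form $\bz(H)$ with $H\subseteq\otimes\bT(j)$, and is isomorphic to $H$. Let $\mathcal{E}$ be the event that
$x_{i,u}\in[c_i(u)]$ for all $i\in[d]$ and $u\in T_i(j)$. If $\mathcal{E}$ occurs and $n\geq a_j$, then both
$\bz(H)$ and $\{x[\bu]|n:\bu\in H\}$ are lifts of $\bc(H)$. Therefore \eqref{e6} gives
\[ \mu(C_q\cap A_{\bz(H)})+2^{-j}\geq
\ave\Big[\mathbf{1}_{C_q}(\omega)\prod_{\bu\in H}Y^n_\bu\ \Big|\ \mathcal{E}\Big]. \]
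All the events involved are clopen, so Lemma \ref{lrep} allows us to pass to the limit on the right. Given
$\mathcal{E}$, the branches $x_{i,u}$ with $u\in T_i(j)$ have the same joint law as the branches $y^u_{i,u}$. The
limit is therefore
\[ \ave\Big[\mathbf{1}_{C_q}(\pi(\xi_\varnothing))\prod_{\bu\in H}U^\bu_\bu\Big]
\geq\ave\Big[\mathbf{1}_{C_q}(\pi(\xi_\varnothing))\prod_{\bu\in H}U_\bu\Big]=\int_{C_q}g_H\,d\mu. \]
This proves \eqref{e5} for clopen sets. For a general $C\in\Sigma$, replacing $C$ by $C_q$ changes the quantity in
parentheses in \eqref{e5} by at most $\mu(C\triangle C_q)$, and this can be made arbitrarily small. Proposition
\ref{p7} is proved. \qed


\section{Proof of Theorem \ref{t2} and its consequences}

The conclusion of Theorem \ref{t2} depends only on the joint law of the indicators of the events. So we may assume
that $\Omega=\{0,1\}^{\otimes\bT}$ and $A_\bt=\{\omega:\omega(\bt)=1\}$. Let $\bR$, $g$ and $(g_H)$ be given by
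Proposition \ref{p7}.

\subsection{Selecting the levels}

Approximating $g$ from below by a simple function, we find a finite family $\mathcal{P}$ of disjoint events of
positive measure, numbers $\gamma_P\in(0,1]$ with $g\geq\gamma_P$ on $P$, and $\rho\in(0,1)$ such that
\begin{equation} \label{e10}
\rho^3\sum_{P\in\mathcal{P}}\gamma_P\,\mu(P)\geq\theta.
\end{equation}
Put $\gamma=\min_P\gamma_P$. By \eqref{e4} we have $g_H\geq\gamma^{s(H)}>0$ on $\bigcup\mathcal{P}$ for every $H$.
Choose integers $M_0<M_1<\cdots$ with
\begin{equation} \label{e11}
M_j\geq B^j\quad\text{and}\quad\rho^{M_j}\leq\gamma^{1+B+\dots+B^j}.
\end{equation}

We now select finite measurable partitions $\mathcal{P}_0,\mathcal{P}_1,\dots$ of $\bigcup\mathcal{P}$ and integers
$n_0<n_1<\cdots$. Parts of measure zero are discarded, and identities between events are understood up to null
sets. We require the following.
\begin{enumerate}
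\item[(D1)] The partition $\mathcal{P}_0$ refines $\mathcal{P}$. For $j\geq 1$, the partition $\mathcal{P}_j$
refines $\mathcal{P}_{j-1}$, and $\mathbf{1}_{A_\bt}$ is constant on each of its parts for every
$\bt\in\otimes\bR(n_{j-1})$.
\item[(D2)] If $D\in\mathcal{P}_j$ and $|H|\leq M_j$, then $\inf_D g_H\geq\rho\sup_D g_H$.
\item[(D3)] If $D\in\mathcal{P}_j$, $H\subseteq\otimes\bR(n_j)$ and $1\leq|H|\leq M_j$, then
$\mu(D\cap A_H)\geq\rho\,\mu(D)\inf_D g_H$.
\end{enumerate}
There are only finitely many functions $g_H$ with $|H|\leq M_j$, and they are bounded away from zero on
$\bigcup\mathcal{P}$. So at step $j$ we can first choose $\mathcal{P}_j$ satisfying (D1) and (D2). Then
\eqref{e5}, applied to each part of $\mathcal{P}_j$, shows that (D3) holds for every sufficiently large $n_j$.

Let $\bS$ be any vector strong subtree of $\bR$ whose level set in $\bR$ is $\{n_j:j\in\nn\}$. For
$F\subseteq\otimes\bS$ write $F_j=F\cap\otimes\bS(j)$, so that $|F_j|\leq B^j\leq M_j$.
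\begin{claim} \label{chain}
Let $a\in\nn$, let $D$ be a non-empty union of parts of $\mathcal{P}_a$, and let $F\subseteq\otimes\bS$ be finite
with $F_j=\varnothing$ for all $j<a$. Then
\[ \mu(D\cap A_F)\geq\mu(D)\prod_{j:\,F_j\neq\varnothing}\big(\rho\inf_D g_{F_j}\big). \]
\end{claim}
\begin{proof}
For $j\geq a$ let $D_j=D\cap\bigcap_{i<j}A_{F_i}$. By (D1), $D_j$ is a union of parts of $\mathcal{P}_j$ contained
in $D$. If $F_j=\varnothing$, then $D_{j+1}=D_j$. Otherwise, summing (D3) over these parts gives
$\mu(D_{j+1})\geq\rho\,\mu(D_j)\inf_D g_{F_j}$. The claim follows by induction on $j$.
\end{proof}

\subsection{The estimate}

Let $F\subseteq\otimes\bS$ be non-empty and finite, and let $a$ be the least integer with $|F|\leq M_a$. Put
$F'=\bigcup_{j<a}F_j$ and $F''=F\setminus F'$, and fix $P\in\mathcal{P}$.

By parts (a) and (c) of Fact \ref{fs}, every non-empty $F_j$ satisfies $s(F_j)\leq B^j$. If $a\geq 1$, then
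$M_{a-1}<|F|$. As $P$ is a union of parts of $\mathcal{P}_0$, Claim \ref{chain} and \eqref{e11} give
\begin{equation} \label{e12}
\mu(P\cap A_{F'})\geq\mu(P)\,\rho^{|F'|}\gamma^{\sum_{j<a}B^j}\geq\mu(P)\,\rho^{|F'|+|F|}.
\end{equation}
If $a=0$, then $F'=\varnothing$ and \eqref{e12} is trivial.

The event $P\cap A_{F'}$ is a union of parts of $\mathcal{P}_a$. Let $D$ be one of them and let $\omega\in D$. Every
$F_j$ has at most $M_a$ elements. So Claim \ref{chain}, (D2), \eqref{e4} and Fact \ref{fs}(a) yield
\begin{equation} \label{e13}
\mu(D\cap A_{F''})\geq\mu(D)\prod_{j\geq a:\,F_j\neq\varnothing}\big(\rho^2g_{F_j}(\omega)\big)
\geq\mu(D)\,\rho^{2|F''|}\gamma_P^{s(F)}.
\end{equation}
We have $|F'|+|F|+2|F''|\leq 3|F|\leq 3s(F)$. Summing \eqref{e13} over $D$ and using \eqref{e12}, we obtain
$\mu(P\cap A_F)\geq\mu(P)(\rho^3\gamma_P)^{s(F)}$. Finally, by Jensen's inequality and \eqref{e10},
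\[ \mu(A_F)\geq\int\Big(\sum_{P\in\mathcal{P}}\rho^3\gamma_P\mathbf{1}_P\Big)^{s(F)}d\mu\geq\theta^{s(F)}. \]
Theorem \ref{t2} is proved. \qed

\subsection{Consequences}

By Fact \ref{fs}(c), Theorem \ref{t1} is the case $d=1$ of Theorem \ref{t2}. The level product of a finite vector
strong subtree is a vertex-disjoint union of Cartesian products, so Corollary \ref{c3}(i) follows from parts (b)
and (c) of Fact \ref{fs}. Corollary \ref{c3}(ii) follows from part (d).


\section{Proof of Theorem \ref{t4}}

We need two lemmas. The first compares one level of a random strong subtree with an independent sample. The second
handles the interaction between different levels.

\subsection{A decoupling lemma}

Fix an integer $K\geq 2$ and a level $l\in L$. Let $\br=(r_1,\dots,r_d)\in[K]^d$. Given sequences
$x_i=(x_{i,1},\dots,x_{i,r_i})$ in $T_i(l)$, put
\[ \Pi(\omega,x)=\prod_{\bv\in[r_1]\times\dots\times[r_d]}\mathbf{1}_{A_{x[\bv]}}(\omega). \]
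For $a\leq l$, we say that $x_i$ has law $P_a$ if its entries are independent uniform extensions of one uniformly
chosen node of $T_i(a)$. Let $\langle\br\rangle_a$ be the expectation of $\Pi$ when $\omega,x_1,\dots,x_d$ are
independent, $\omega$ has law $\mu$, and every $x_i$ has law $P_a$. The \textit{energy} is
\[ \Phi_l(a)=\sum_{\br\in[K]^d}\langle\br\rangle_a\in[0,K^d]. \]
Let $\op^i_a$ be the operator which averages a function of $(\omega,x)$ over all ways of changing the last $l-a$
letters of the entries of $x_i$. Operators with different superscripts commute. We put
$\op_a=\op^1_a\cdots\op^d_a$.

Now fix $m\leq m'\leq l$. A law $Q_i$ for $x_i$ is \textit{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Each entry is uniformly distributed on $T_i(l)$.
\item[(A2)] All entries have the same initial segment of length $m$.
\item[(A3)] Given their initial segments of length $m'$, the entries are independent uniform extensions of these
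segments.
\end{enumerate}
For instance, $P_m$ and $P_{m'}$ are admissible. For a tuple $Q=(Q_1,\dots,Q_d)$ of admissible laws, let $\ave_Q$
denote expectation under $\mu\times Q_1\times\dots\times Q_d$. Let $Q^{i,a}$ be the result of replacing $Q_i$ by
$P_a$. Then for every bounded measurable $f$,
\begin{equation} \label{e14}
\ave_Q\,\op^i_{m'}f=\ave_Q f\quad\text{and}\quad\ave_Q\,\op^i_m f=\ave_{Q^{i,m}}f.
\end{equation}
\begin{lem} \label{ldec}
Let $0<\delta\leq 1$ and $\eta=\big(\delta/(4K^2)\big)^{2^d}$. If $\Phi_l(m')-\Phi_l(m)\leq\eta$, then
\[ \ave_Q|\op_{m'}\Pi-\op_m\Pi|\leq\delta \]
for every $\br\in[K]^d$ and every tuple $Q$ of admissible laws.
\end{lem}
\begin{proof}
For a given $i$ we can write $\Pi=\prod_{v\in[r_i]}G(x_{i,v})$, where $G:T_i(l)\to\{0,1\}$ is determined by $\omega$
and the sequences other than $x_i$. Let $G_a(t)$ be the average of $G$ over the extensions of $t|a$ in $T_i(l)$.
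Then $\op^i_a\Pi=\prod_vG_a(x_{i,v})$. Below, $\ave_t$ is the average over $t\in T_i(l)$.

By \eqref{e14}, the arithmetic--geometric mean inequality and (A1),
\[ \ave_Q\Pi=\ave_Q\prod_vG_{m'}(x_{i,v})\leq\ave_Q\ave_t\,G_{m'}(t)^{r_i}=\ave_{Q^{i,m'}}\Pi. \]
Applying this for each $i$ in turn, we get
\begin{equation} \label{e15}
\ave_Q\Pi\leq\langle\br\rangle_{m'}.
\end{equation}
In particular $\langle\br\rangle_m\leq\langle\br\rangle_{m'}$ for all $\br$. The hypothesis therefore implies that
$\langle\br\rangle_{m'}-\langle\br\rangle_m\leq\eta$ for all $\br\in[K]^d$.

For $0\leq i\leq d$ let $\mathcal{Q}_i$ be the set of all tuples of admissible laws, with any $\br\in[K]^d$, such
that $Q_j=P_m$ for every $j>i$. Put $\sigma_0=\eta$ and, for $i\in[d]$,
\[ \beta_i=\sup_{Q\in\mathcal{Q}_i}\ave_Q|\op^i_{m'}\Pi-\op^i_m\Pi|,\qquad\sigma_i=\sigma_{i-1}+\beta_i. \]
If $i\geq 1$ and $Q\in\mathcal{Q}_i$, then $Q^{i,m}\in\mathcal{Q}_{i-1}$, and $\ave_Q\Pi\geq\ave_{Q^{i,m}}\Pi-\beta_i$
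by \eqref{e14}. So, by induction,
\begin{equation} \label{e16}
\ave_Q\Pi\geq\langle\br\rangle_{m'}-\sigma_i\qquad(Q\in\mathcal{Q}_i,\ 0\leq i\leq d).
\end{equation}

Let $i\geq 1$ and $Q\in\mathcal{Q}_i$. We change the factors $G_{m'}(x_{i,v})$ into $G_m(x_{i,v})$ one at a time.
By (A1), the Cauchy--Schwarz inequality and the orthogonality of $G_{m'}-G_m$ to $G_m$,
\[ \ave_Q|\op^i_{m'}\Pi-\op^i_m\Pi|\leq K\,\ave_Q\ave_t|G_{m'}-G_m|
\leq K\big(\ave_Q\ave_t\,G_{m'}^2-\ave_Q\ave_t\,G_m^2\big)^{1/2}. \]
The two terms in parentheses are the expectations of $\Pi$ when $x_i$ is replaced by a sequence of length $2$ with
law $P_{m'}$ and $P_m$ respectively. In the second case the tuple of laws belongs to $\mathcal{Q}_{i-1}$. By
\eqref{e15} and \eqref{e16} the difference is at most $\sigma_{i-1}$. Thus
\[ \sigma_i\leq\sigma_{i-1}+K\sqrt{\sigma_{i-1}}. \]
The right-hand side is at most $2K\sqrt{\sigma_{i-1}}$ when $\sigma_{i-1}\leq 1$. By induction,
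$\sigma_i\leq 4K^2\eta^{2^{-i}}\leq\delta$ for all $i\leq d$. Finally,
\[ \op_{m'}\Pi-\op_m\Pi=\sum_{i=1}^d\op^1_{m'}\cdots\op^{i-1}_{m'}\,\op^{i+1}_m\cdots\op^d_m
\big(\op^i_{m'}\Pi-\op^i_m\Pi\big). \]
By the triangle inequality and \eqref{e14}, for any tuple $Q$ of admissible laws the absolute value of the $i$-th
summand has expectation at most $\beta_i$. Since $\beta_1+\dots+\beta_d\leq\sigma_d\leq\delta$, the lemma follows.
\end{proof}

\subsection{An inequality for ordered products}

Different levels of a subtree have different sizes. For this reason we need an ordered substitute for Jensen's
inequality. Its proof follows the pattern of Opial-type inequalities.
\begin{lem} \label{lord}
Let $k,q\geq 1$ be integers, and let $e_1,\dots,e_k\geq 1$ have sum $n$. There are weights $w(i_1,\dots,i_k)\geq 0$,
indexed by $1\leq i_1<\dots<i_k\leq q$ and with sum at most $1$, such that for all $p_1,\dots,p_q\in[0,1]$,
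\[ \sum w(i_1,\dots,i_k)\,p_{i_1}^{e_1}\cdots p_{i_k}^{e_k}\geq\Big(\frac{(p_1+\dots+p_q-k+1)_+}{q}\Big)^n. \]
\end{lem}
\begin{proof}
We use induction on $k$. For $k=1$ take equal weights. Let $k\geq 2$, and put $\alpha=(n-e_k)/e_k>0$ and
$S_i=p_1+\dots+p_i$. The function $\psi(y)=(y-k+1)_+^{\alpha+1}$ is convex and differentiable, and $\psi(S_1)=0$.
As $S_{i+1}\leq S_i+1$, we have
\[ \psi(S_{i+1})-\psi(S_i)\leq\psi'(S_i+1)\,p_{i+1}=(\alpha+1)(S_i-k+2)_+^\alpha\,p_{i+1}. \]
Set $v_i=(\alpha+1)i^\alpha/q^{\alpha+1}$, so that $v_1+\dots+v_{q-1}\leq 1$. Summing over $i$ gives
\[ \Big(\frac{(S_q-k+1)_+}{q}\Big)^{\alpha+1}\leq\sum_{i=1}^{q-1}v_i\Big(\frac{(S_i-k+2)_+}{i}\Big)^\alpha p_{i+1}. \]
We raise both sides to the power $e_k$ and use Jensen's inequality to get
\[ \Big(\frac{(S_q-k+1)_+}{q}\Big)^n\leq\sum_{i=1}^{q-1}v_i\Big(\frac{(S_i-k+2)_+}{i}\Big)^{n-e_k}p_{i+1}^{e_k}. \]
Let $w_i$ be the weights given by the inductive hypothesis for $e_1,\dots,e_{k-1}$, with $i$ in place of $q$. Then
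$w(i_1,\dots,i_{k-1},i+1)=v_i\,w_i(i_1,\dots,i_{k-1})$ is as required.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}

The case $k=1$ is trivial, so let $k\geq 2$. Put $n=1+B+\dots+B^{k-1}$ and
\[ \kappa=\frac{\ee-\theta}{2},\quad K=B^k,\quad\delta=\frac{\kappa^K}{K},\quad
\eta=\Big(\frac{\delta}{4K^2}\Big)^{2^d},\quad c=\Big\lceil\frac{K^d}{\eta}\Big\rceil,\quad
q=\Big\lceil\frac{k-1}{\kappa}\Big\rceil. \]
Then $\kappa\leq 1/2$, $q\leq k/\kappa$ and $K\geq\max\{4,k,n\}$. Since $8K^4\leq 2^{3K}$ for $K\geq 4$, we have
$c\leq(8K^4\kappa^{-K})^{2^d}\leq\kappa^{-2^{d+2}K}$. Hence \eqref{e3} gives $|L|\geq c^{2q}$.

Partition $[0,K^d]$ into $c$ intervals of length at most $\eta$. If a subset of $L$ has at least $c^a$ elements,
where $a\geq 1$, and has maximum $l$, then $\Phi_l$ maps at least $c^{a-1}$ of its other elements into one of these
intervals. Repeating this from the top down, we find $n_0<\dots<n_{2q-1}$ in $L$ such that
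\begin{equation} \label{e17}
\Phi_{n_a}(n_{a-1})-\Phi_{n_a}(n_0)\leq\eta\qquad(1\leq a\leq 2q-1).
\end{equation}
Put $m=n_0$ and $L'=\{n_1,n_3,\dots,n_{2q-1}\}$.

Let $\bw$ be uniform on $\otimes\bT(m)$ and independent of $\omega$. For $l\in L'$ let $p_l(\omega,\bw)$ be the
proportion of the extensions $\bt\in\otimes\bT(l)$ of $\bw$ for which $\omega\in A_\bt$. By hypothesis
$\ave p_l\geq\ee$. Apply Lemma \ref{lord} to these $q$ numbers with the exponents $1,B,\dots,B^{k-1}$, take
expectations, and use Jensen's inequality. Since $(k-1)/q\leq\kappa$, we obtain $l_0<\dots<l_{k-1}$ in $L'$ with
\begin{equation} \label{e18}
\ave\prod_{j<k}p_{l_j}^{B^j}\geq(\ee-\kappa)^n=(\theta+\kappa)^n.
\end{equation}

Now choose a random vector strong subtree $\bR$ with level set $\{l_0,\dots,l_{k-1}\}$. The root of $R_i$ is a
uniform extension of $w_i$ of length $l_0$. For each $t\in R_i(j)$ and each letter $p$, we place in $R_i(j+1)$ a
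uniform extension of $t^\con p$ of length $l_{j+1}$. All choices are made independently. Let $\Pi_j$ be the
indicator of the event that $\omega\in A_{\otimes\bR(j)}$. Let $Z_j$ be the function $\op_m\Pi$ for the level $l_j$
and $\br=(b_1^j,\dots,b_d^j)$, evaluated at sequences whose entries extend $\bw$. It depends only on
$(\omega,\bw)$, and Fact \ref{fs}(c) gives
\begin{equation} \label{e19}
Z_j\geq p_{l_j}^{B^j}.
\end{equation}
\begin{claim} \label{hyb}
For every $j<k$ we have
$\big|\ave\big[\Pi_0\cdots\Pi_{j-1}(\Pi_j-Z_j)Z_{j+1}\cdots Z_{k-1}\big]\big|\leq\delta$.
\end{claim}
\begin{proof}
Write $l_j=n_a$ and put $m'=n_{a-1}$. If $j\geq 1$, then $l_{j-1}<m'$ by the definition of $L'$. Independently for
each $i$, let $x_i$ list $R_i(j)$ in a uniformly random order. The law of $x_i$ is admissible. Indeed, (A1) holds
because the letters prescribed along the path to a uniformly chosen node of $R_i(j)$ are themselves independent and
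uniform. Condition (A2) is clear. Condition (A3) holds because all prescribed letters are among the first $m'$.

Every factor other than $\Pi_j$ is determined by $\omega$ and the initial segments of length $m'$ of the entries of
$x$. So, by (A3), we may replace $\Pi_j=\Pi(\omega,x)$ by $\op_{m'}\Pi$. The quantity in question is then at most
$\ave|\op_{m'}\Pi-\op_m\Pi|$, and this is at most $\delta$ by \eqref{e17} and Lemma \ref{ldec}.
\end{proof}
Summing Claim \ref{hyb} over $j$ and using \eqref{e18} and \eqref{e19}, we get
\[ \ave\,\mu(A_{\otimes\bR})=\ave\prod_{j<k}\Pi_j\geq\ave\prod_{j<k}Z_j-k\delta
\geq(\theta+\kappa)^n-\kappa^n\geq\theta^n. \]
Since $n=|\otimes\bR|$, some value of $\bR$ satisfies the conclusion of Theorem \ref{t4}. \qed


\section{Appendix A}

We show that Theorem \ref{t2} is sharp for each hypergraph separately.
\begin{prop} \label{sharp}
Let $H$ be a hypergraph and let $0<s<s(H)$. Then there are $0<\theta<\ee\leq 1$ and events $A_\bt$
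$(\bt\in\otimes\bT)$ of probability $\ee$ such that $\mu(A_F)<\theta^s$ for every $F\subseteq\otimes\bT$ isomorphic
to $H$.
\end{prop}
The level product of every vector strong subtree of infinite height contains such a set $F$, because its levels are
products of arbitrarily large sets.
\begin{proof}
Take a kernel $W$ on $X_1\times\dots\times X_d$ with $\tau(H,W)<(\ave W)^s$; if $s<1$, the constant $1/2$ will do.
Put $\ee=\ave W>0$, and choose $0<\theta<\ee$ with $\tau(H,W)<\theta^s$. Let $x_{i,t}$ $(t\in T_i)$ be uniform on
$X_i$ and let $\zeta_\bt$ $(\bt\in\otimes\bT)$ be uniform on $[0,1]$, all independent. The events
$A_\bt=\{\zeta_\bt\leq W(x[\bt])\}$ satisfy $\mu(A_F)=\tau(F,W)$ for every non-empty finite $F$, so they are as
required.
\end{proof}
\begin{examp}
The loose triangle $H=\{(1,0,0),(0,1,0),(0,0,1)\}$ has $s(H)>3$, a fact which goes back to \cite{Si}. To see this,
let $W$ be the indicator of the non-constant triples in $\{0,1\}^3$. Then $\ave W=3/4$ and
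$\tau(H,W)=\frac14\cdot\frac18+\frac34\cdot\frac12=\frac{26}{64}<\big(\frac34\big)^3$. So the exponent $|F|$ is not
available for products of three trees.
\end{examp}
For two trees, Theorem \ref{t2} and Proposition \ref{sharp} show that the exponent $|F|$ is available for all $F$ if
and only if Sidorenko's conjecture holds in its bipartite form. A counterexample to that conjecture has been
announced in \cite{OA}. None of our results depends on it.


\section{Appendix B}

This appendix contains the proof of Fact \ref{fs}. The arguments are standard. The one for $d=2$ is the
logarithmic form, due to J. L. X. Li and B. Szegedy \cite{LS}, of an argument of D. Conlon, J. Fox and B. Sudakov
\cite{CFS}.

Call $s\geq 1$ \textit{valid} for $H$ if $\tau(H,W)\geq(\ave W)^s$ for all kernels $W$. The valid exponents form a
closed set, and constant kernels show that each of them is at least $|H|$. An exponent valid for $H'$ is valid for
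every $H\subseteq H'$. If $d=1$, then $|H|$ is valid. If $s$ is valid for a hypergraph $H'$ with $d-1$ coordinates
and $V$ is a non-empty finite set, then Jensen's inequality, used twice, gives
\begin{equation} \label{e20}
\tau(H'\times V,W)\geq\big(\ave_z\,\tau(H',W(\cdot,z))\big)^{|V|}\geq(\ave W)^{s|V|}.
\end{equation}
So $|H|$ is valid whenever $H$ is a Cartesian product. Every hypergraph is contained in a finite product. Hence
$s(H)$ is well defined, and (a) and (c) hold. Part (b) follows from the multiplicativity of $\tau$.

For (d) it suffices to treat $d=2$. The case $d=1$ is clear, and larger $d$ follow by induction from \eqref{e20},
since $H\subseteq H'\times V_d(H)$ where $H'$ is the projection of $H$ to the first $d-1$ coordinates.

So let $d=2$. By continuity we may assume that $W>0$. Put $p=\ave W$, $D(y)=\ave_xW(x,y)$ and $k=|V_1(H)|$. For
$v\in V_2(H)$ let $\Gamma_v=\{u:(u,v)\in H\}$, and for $x=(x_u)_{u\in V_1(H)}$ let
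\[ N_v(x)=\ave_y\prod_{u\in\Gamma_v}W(x_u,y),\qquad\psi(x,y)=\frac{D(y)}{p}\prod_{u\in V_1(H)}\frac{W(x_u,y)}{D(y)}. \]
Then $\psi$ is a probability density with respect to the uniform measure. Denote the corresponding expectation by
$\ave^*$. A direct computation shows that
\[ \ave^*\big[p/D\big]=1\quad\text{and}\quad\ave^*\big[pD^{|\Gamma_v|-1}/N_v\big]=1. \]
By the concavity of the logarithm, $\ave^*\log D\geq\log p$, and then $\ave^*\log N_v\geq|\Gamma_v|\log p$. Since
$W\leq 1$, we also have $\ave^*\log\psi\leq-k\log p$. Therefore
\[ \log\tau(H,W)=\log\ave^*\Big[\psi^{-1}\prod_vN_v\Big]\geq\sum_v\ave^*\log N_v-\ave^*\log\psi\geq(|H|+k)\log p. \]
As $k\leq|H|$, we conclude that $s(H)\leq 2|H|$. \qed


\end{document}
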